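\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Asm}[Def]{Assumption}

\def\E{\mathbb{E}}
\def\sL{\mathscr{L}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\sfB{\mathsf{B}}
\def\sfP{\mathsf{P}}
\def\eps{\varepsilon}
\def\lbz{\underline{z}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\title{Arbitrarily Many Deficit Equilibria with Five Income States}
\author{Claude}
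\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the continuous-time Huggett model with CRRA utility and a constant primary deficit, H\"ofer constructed, for each even $d$, an economy with $d$ income states and at least $d$ stationary equilibria. We show that five income states already allow arbitrarily many equilibria, and hence arbitrarily many price levels. This holds for every risk aversion, every discount rate, and every deficit that some income process can sustain. We determine these deficits exactly. For logarithmic utility, four states suffice. The examples survive small perturbations and extend to the model with capital. On the other hand, in a fixed Huggett economy the number of equilibria is finite and even for almost every deficit.
\end{abstract}

\section{Introduction}

We count the stationary equilibria of a Huggett or Aiyagari economy \cite{huggett,aiyagari} whose government runs a permanent primary deficit. Households hold public debt to insure against income risk, and they may accept a negative real return on it. The resulting revenue, as a function of the interest rate, is a Laffer curve. Each rate at which the revenue covers the deficit exactly is an equilibrium. Under the Fiscal Theory of the Price Level, each of these equilibria has its own price level.

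Kaplan, Nikolakoudis, and Violante \cite{knv} study the case of two such steady states. H\"ofer \cite[Theorem 1.13(ii)]{hofer} proved that there can be more: for even $d$, there are a $d$-state income process and a deficit with at least $d$ equilibria. His construction spends two income states on each peak of the Laffer curve. This leaves open whether a small income process can have only a few equilibria. Writing $\gamma$ for relative risk aversion and $|\tau|$ for the ratio of the deficit to income, we prove the following.
\begin{itemize}
\item If $(1-\gamma)|\tau|\geq\gamma$, no income process admits an equilibrium. For every other deficit, the number of equilibria is unbounded over income processes with five states, see Theorem \ref{thm:main}.
\item For logarithmic utility the same is true with four states, see Theorem \ref{thm:main}\eqref{main-four}.
\item Arbitrarily many equilibria also occur with deficits and interest rates close to zero, and in the model with capital, see Theorem \ref{thm:small} and Corollary \ref{cor:aiyagari}.
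\item For a fixed income process, almost every deficit has a finite and even number of Huggett equilibria, see Theorem \ref{thm:generic}.
\end{itemize}

\noindent{\bf Notation.} Monotonicity is meant in the weak sense. The letter $C$ denotes a positive constant that may change from line to line. We put
\[
\omega:=e^{2\pi\mathrm{i}/3},\qquad \sigma:=1-\omega=\tfrac32-\tfrac{\sqrt3}{2}\,\mathrm{i},\qquad \zeta_j:=\im\omega^j\quad(j\in\mathbb{Z}/3).
\]

\subsection{Huggett and Aiyagari models}

We use the models of \cite[Section 1.1]{hofer}. Given an interest rate $r$, a wage $w$ and a tax rate $\tau<1$, a household with income process $(z_t)$ of mean one solves
\[
\sup_{(c_t)}\ \E\int_0^\infty e^{-\rho t}u(c_t)\,\dd t,\qquad \dot a_t=ra_t+w(1-\tau)z_t-c_t,\quad a_t\geq0.
\]
In a \emph{stationary Huggett equilibrium}, $w=1$, stationary mean wealth equals the real debt $B\geq0$, and $rB=\tau$. In a \emph{stationary Aiyagari equilibrium} with capital share $\alpha\in(0,1)$ and depreciation rate $\delta>0$, mean wealth equals $K+B$, where $B\ge0$, $rB=w\tau$, $r=\alpha K^{\alpha-1}-\delta$ and $w=(1-\alpha)K^\alpha$. In both cases the goods market clears by Walras' law. A \emph{deficit} is a tax rate $\tau<0$.

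\subsection{Assumptions}

\begin{Asm}[Standing]
{\rm The discount rate $\rho$ is positive, and $u'(c)=c^{-\gamma}$ with $\gamma>0$. An \emph{income process with $d$ states} is an irreducible Markov chain on a set $I$ of size $d\geq2$, with rates $\lambda_{ik}$, generator $\sL$, and distinct income levels $z_i>0$.}
\end{Asm}

\noindent These are the assumptions of \cite[Theorem 1.13]{hofer}. By \cite[Theorems 1.7 and 1.8]{hofer}, for $r<\rho$ the optimal wealth-income process is ergodic, and its invariant law has compact support. Mean wealth has the form $w(1-\tau)A(r)$, where $A$ is continuous on $(-\infty,\rho)$ and vanishes for all sufficiently negative $r$. Since wealth scales with income, we do not normalize incomes in our constructions. Instead, $A(r)$ denotes mean wealth divided by mean income at $(w,\tau)=(1,0)$. Define the \emph{Laffer curve}
\[
L(m):=mA(-m),\qquad m\geq0.
\]
For $\tau<0$, put $\eta:=|\tau|/(1+|\tau|)\in(0,1)$. By \cite[Section 4.3]{hofer}, equilibria correspond one-to-one to rates $r=-m$ with
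\begin{align}
L(m)&=\eta,&&m>0&&\text{(Huggett)},\label{eq:hug}\\
L(m)&=\eta+(1-\eta)\frac{\alpha}{1-\alpha}\,\frac{m}{\delta-m},&&0<m<\delta&&\text{(Aiyagari)}.\label{eq:aiy}
\end{align}
In the Huggett model $B=|\tau|/m$. For given nominal debt, different solutions therefore give different price levels.

\subsection{Results on the stationary distribution}

\begin{Thm}\label{thm:L}
\begin{enumerate}[(i)]
\item\label{L-bound} (Revenue bound.) For every income process and $m>0$, we have $L(m)<\min\{1,\gamma m/(\rho+m)\}$.
\item\label{L-lip} (Regularity.) For fixed $I$, $\gamma$ and $\rho$, the number $L(m)$ is a locally Lipschitz function of $m>0$, the income levels, and the transition rates.
\end{enumerate}
\end{Thm}

\subsection{Results on stationary equilibria}

Our main result is the following. Openness refers to the income levels and transition rates.

\begin{Thm}\label{thm:main}
Let $\gamma>0$, $\rho>0$ and $\tau<0$.
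\begin{enumerate}[(i)]
\item\label{main-none} If $(1-\gamma)|\tau|\geq\gamma$, then no income process admits a Huggett or Aiyagari equilibrium with deficit $\tau$.
\item\label{main-five} If $(1-\gamma)|\tau|<\gamma$, then for every $d\geq5$ and every $N$ there is a non-empty open set of income processes with $d$ states, each of which has at least $N$ Huggett equilibria with deficit $\tau$.
\item\label{main-four} If $\gamma=1$, the conclusion of \eqref{main-five} holds for every $d\geq4$.
\end{enumerate}
\end{Thm}

In these examples $|r|/\rho$ is large. For $\gamma\le1$ and deficits near the end of the sustainable range, Theorem \ref{thm:L}\eqref{L-bound} shows that this cannot be avoided. For small deficits it can.

\begin{Thm}\label{thm:small}
Let $\gamma,\rho,\bar m>0$, $d\geq5$ and $N\geq1$. There are an income process with $d$ states and a deficit $\tau\in(-\bar m,0)$ with at least $N$ Huggett equilibria whose interest rates lie in $(-\bar m,0)$.
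\end{Thm}

\begin{Cor}\label{cor:aiyagari}
The income processes in Theorem \ref{thm:main}\eqref{main-five} and \eqref{main-four} can be chosen to have at least $N$ Aiyagari equilibria with deficit $\tau$, for any given $\alpha$ and all sufficiently large $\delta$. For any given $\delta\geq\bar m$, the process in Theorem \ref{thm:small} can be chosen to have at least $N$ Aiyagari equilibria for all sufficiently small $\alpha$.
\end{Cor}

The next result shows that ``arbitrarily many'' cannot be replaced by ``infinitely many'' in a way that survives small changes of the deficit.

\begin{Thm}\label{thm:generic}
Fix $\gamma$, $\rho$ and an income process. For Lebesgue-almost every $\tau<0$, the number of Huggett equilibria is finite and even.
\end{Thm}

We do not know whether five and four are the smallest possible numbers of states in Theorem \ref{thm:main}. For $d\in\{2,3\}$, and for $d=4$ with $\gamma\neq1$, we neither prove nor disprove a uniform bound on the number of equilibria. In these cases we have the following lower bound, which gives four equilibria with three states and six with four.

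\begin{Prop}\label{prop:few}
For all $\gamma,\rho>0$ and $d\geq2$, there are an income process with $d$ states and a deficit with at least $2d-2$ Huggett equilibria.
\end{Prop}

\subsection{Discussion and related literature}

Our examples contain three low income states that are visited cyclically. A household that enters the cycle runs down its wealth in a nearly deterministic time $T$. Its marginal value of wealth depends on the income it expects at the end of this time. The generator of the cycle has non-real eigenvalues, so this expectation is a damped oscillation in $T$, and $T$ varies with the interest rate. Complex eigenvalues play a similar role in Shilnikov's saddle-focus bifurcation \cite{shilnikov}.

The oscillation is small, so the rest of the Laffer curve must be made flat. With five states, one high income state produces a non-degenerate peak. A second one starts to save exactly at that peak, and its weight is chosen to cancel the curvature on one side. For logarithmic utility, a single short-lived high state gives a curve that is flat enough. The parameters are extreme, and we make no claim about calibrated economies.

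The closest earlier work is H\"ofer \cite{hofer}, which builds on Achdou, Han, Lasry, Lions, and Moll \cite{achdou}. We use his results on the household problem. Our comparison lemma is a variant of \cite[Lemma 3.8]{hofer}. Our persistent states adapt the rare-disaster scaling behind \cite[Theorem 1.10]{hofer}, and Proposition \ref{prop:few} uses his inductive choice of weights.

In discrete time and without deficits, Toda \cite{toda} obtained at least three equilibria in Huggett economies with CARA utility and income dynamics richer than AR(1). For the Aiyagari model with CRRA utility, A\c{c}\i kg\"oz \cite{acikgoz} and Walsh and Young \cite{wy} found multiplicity numerically, and Walsh \cite{walsh} proved the existence of three steady states in a two-state example. Walsh also showed that, for $\gamma>1$, a severe disaster state can push savings to the bound set by the resource constraint. We use the same effect in Lemma \ref{lem:background}. Maximal permanent deficits are studied quantitatively in \cite{knv}, and in a growth model with capital risk by Amol and Luttmer \cite{amol}. We know of no earlier result that gives an unbounded number of equilibria with a fixed number of income states under CRRA utility.

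\subsection{Structure}

Section \ref{sec:hh} gives estimates for the marginal value of wealth. Section \ref{sec:inv} proves Theorem \ref{thm:L} and derives expansions of aggregate wealth. Section \ref{sec:eq} proves the results on equilibria. Two barrier computations are deferred to the appendices.

\section{Household problem}\label{sec:hh}

From now on $w=1$, $\tau=0$ and $r=-m<0$ in the household problem. Let $\lbz$ and $\bar z$ be the lowest and highest incomes, and put
\[
\theta:=\rho+m,\qquad g:=\theta/\gamma,\qquad \kappa:=g-m,\qquad R:=\bar z/m.
\]
Let $p_i(a)$ be the derivative of the value function with respect to wealth in state $i$. We use two facts from \cite[Theorem 1.6, Section 2 and Lemma 3.1]{hofer}.
\begin{enumerate}
\item[(H1)] The function $p_i$ is positive, continuous and decreasing on $[0,\infty)$. Optimal consumption is $c_i=p_i^{-1/\gamma}$. Saving $s_i(a):=z_i-ma-c_i(a)$ satisfies $s_i(0)\geq0$.
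\item[(H2)] The function $p_i$ is $C^1$ on $\{s_i\neq0\}$, one-sidedly at $a=0$, and there
\[
E_i:=\theta p_i-(\sL p)_i=s_ip_i'.
\]
If $s_i(a)=0$, then $E_i(a)\geq0$, with equality if $a>0$.
\end{enumerate}
Since $c_i$ is increasing,
\be\label{eq:contract}
s_i(a)-s_i(a')\leq-m(a-a'),\qquad a\geq a'.
\ee
Hence $s_i$ has exactly one zero $a_i\in[0,z_i/m)$, which we call the \emph{target} of state $i$. The invariant law is supported in $[0,R]\times I$.

\subsection{Comparison}

For a family $f=(f_i)_{i\in I}$ of functions of wealth, write
\[
\hat s_i:=z_i-ma-f_i^{-1/\gamma},\qquad \cE_i[f]:=\theta f_i-\hat s_if_i'-(\sL f)_i.
\]

\begin{Lem}\label{lem:comp}
Let $\cJ\subset I$, $R'\geq R$ and $f_i:(0,R']\to[0,\infty)$ for $i\in I$. For $i\in\cJ$, let $f_i$ be positive, decreasing and $C^1$.
\begin{enumerate}[(i)]
\item Suppose that $\cE_i[f]\geq0$ and $f_i(0+)\in[z_i^{-\gamma},\infty]$ for $i\in\cJ$, and that $f_i\geq p_i$ for $i\notin\cJ$. Then $p\leq f$.
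\item Suppose that $\cE_i[f]\leq0$ and $f_i(0+)<\infty$ for $i\in\cJ$, and that $f_i\leq p_i$ for $i\notin\cJ$. Then $f\leq p$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Delta:=p-f$ in (i) and $\Delta:=f-p$ in (ii). Suppose that $M:=\sup\Delta>0$. With $f_i(0):=f_i(0+)$, the supremum is attained at some $i\in\cJ$ and $a_0\in[0,R']$. Near $a_0$ we have $s_i>\hat s_i$ in (i) and $s_i<\hat s_i$ in (ii). Since $f_i'\le0$ and $\Delta\leq M$, (H2) gives, for all $a>0$ near $a_0$,
\be\label{eq:comp}
\theta M/2\leq\theta\Delta_i-(\sL\Delta)_i\leq s_i\Delta_i',
\ee
where the right side is read as zero if $s_i=0$. This is impossible at an interior maximum. It is also impossible if $a_0=R'$, because $s_i(R')<0$, and if $a_0=0$ with $s_i(0)>0$.

The remaining case is $a_0=0$ and $s_i(0)=0$. It does not occur in (i), where $s_i(0)>\hat s_i(0)\geq0$. In (ii) we have $\hat s_i>0$ near $0$, so $\theta f_i-(\sL f)_i\leq0$ there. As $E_i(0)\geq0$ and $E_i$ is continuous, this contradicts the first inequality in \eqref{eq:comp}.
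\end{proof}

A household with constant income one exhausts the wealth
\[
X(T):=\int_0^Te^{m(T-t)}(e^{gt}-1)\,\dd t
\]
in time $T$. Let $T(a)$ be the inverse function of $X$, and let $D:=X'$. Direct computation gives
\begin{gather}
D=mX+e^{gT}-1=g\int_0^Te^{m(T-t)+gt}\,\dd t,\qquad D'=mD+ge^{gT},\label{eq:D}\\
\kappa X(T)=e^{gT}-1-\frac gm\,(e^{mT}-1).\label{eq:X}
\end{gather}
For $z>0$, the function $f^z(a):=z^{-\gamma}e^{-\theta T(a/z)}$ solves $\theta f=(z-ma-f^{-1/\gamma})f'$.

\begin{Lem}\label{lem:bounds}
\begin{enumerate}[(i)]
\item For all $i$ and $a$, we have $p_i(a)\leq f^{\lbz}(a)$ and $c_i(a)\geq\lbz+\max\{\kappa,0\}\,a$.
\item Suppose that each state of $\cJ\subset I$ leaves $\cJ$ at total rate at most $\mu$, and let $z:=\max_{\cJ}z_i$. Then $p_i\geq\tilde f^z$ for $i\in\cJ$, where $\tilde f^z$ is $f^z$ computed with $\rho+\mu$ in place of $\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
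For (i), take $f_i=f^{\lbz}$ for all $i$. Then $\cE_i[f]=-(z_i-\lbz)f_i'\geq0$, so Lemma \ref{lem:comp} applies. Thus $c_i(a)\geq\lbz e^{gT(a/\lbz)}$, and \eqref{eq:X} gives the second bound. For (ii), take $f_i=\tilde f^z$ on $\cJ$ and $f_i=0$ elsewhere. Then $\cE_i[f]\leq(z-z_i)f_i'\leq0$ on $\cJ$.
\end{proof}

\subsection{Income processes with a core}

\begin{Def}\label{def:core}
{\rm An income process has \emph{core} $\cC\subset I$, with $0\in\cC$, if every state $h\notin\cC$ has the following properties. Its income exceeds all core incomes. It is entered from each core state at the same rate $\mu_h>0$. It is left only for state $0$, at rate $\lambda_h>0$. We call these states \emph{high} and put $\mu:=\sum_h\mu_h$ and $\nu_h:=\mu_h/\lambda_h$.}
\end{Def}

By (H2), the target of a high state satisfies
\be\label{eq:target}
\lambda_h\,p_0(a_h)\leq(\theta+\lambda_h)(z_h-ma_h)^{-\gamma},\qquad\text{with equality if }a_h>0.
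\ee

\begin{Lem}\label{lem:brief}
Let $h$ be a high state with $\lambda_h\geq\theta$, and let $J:=z_h/\lambda_h$. If $c_0(a)\leq C_0(J+a)$ on $[0,R]$, then $c_h(a)\leq(2+\gamma)^{1/\gamma}C_0(J+a)$ on $[0,R]$.
\end{Lem}

\begin{proof}
Take $f_0=(C_0(J+a))^{-\gamma}$, $f_h=f_0/(2+\gamma)$, and $f_i=0$ otherwise. Since $\hat s_h\leq\lambda_hJ$,
\[
\cE_h[f]=f_h\Big(\theta+\frac{\gamma\hat s_h}{J+a}-(1+\gamma)\lambda_h\Big)\leq0.
\]
Apply Lemma \ref{lem:comp}(ii) with $\cJ=\{h\}$.
\end{proof}

The next two lemmas describe the oscillation of the marginal value in a cyclic core. They are proved in Appendices \ref{app:fast} and \ref{app:slow}. The \emph{fast cycle} with parameter $\eps$ is the core $\cC=\mathbb{Z}/3$ with incomes $z_j=1+\eps^{3/2}\zeta_j$, whose only internal transitions are $j\to j+1$ at rate $1/\eps$. Put
\[
\varphi_j(T):=\im\Big(\omega^j\int_0^Te^{(m-\sigma/\eps)t}\,\dd t\Big),\qquad U(T):=1+\frac1{T+\eps}.
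\]

\begin{Lem}[Fast cycle]\label{lem:fast}
Fix $\gamma$. Let $\rho$ range over a bounded subset and $m$ over a compact subset of $(0,\infty)$. There are $C,\eps_0>0$ with the following property. If the core is the fast cycle with $\eps\leq\eps_0$, and $\mu(1+T(R))\leq\eps^3$, then for $j\in\cC$ we have $s_j(0)=0$ and
\[
\Big|e^{\theta T}p_j(X(T))-1+\theta\eps^{3/2}\frac{\varphi_j(T)}{D(T)}\Big|\leq C\eps^3U(T),\qquad 0<T\leq T(R).
\]
\end{Lem}

For $\gamma=1$ we use a different family, indexed by a large integer $n$. Put $\Lambda:=e^{3n}$ and $J:=e^\Lambda$, and let $W\in(0,\Lambda]$. The core is $\mathbb{Z}/3$, with transitions $j\to j+1$ at rate $1/\Lambda$. There is one high state $\sfB$, and
\be\label{eq:slow}
z_j=e^{n(1-\zeta_j)},\qquad \lambda_\sfB=\Lambda^2,\qquad z_\sfB=\Lambda^2J,\qquad \mu=W/J,\qquad \rho=\Lambda^{-3}.
\ee

\begin{Lem}[Slow cycle]\label{lem:slow}
Let $\gamma=1$ and fix $m\in(0,1]$. In the economy \eqref{eq:slow}, put
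\[
H_j(a):=n\Big[\im\Big(\omega^j\exp\Big(-\frac{\sigma\log(1+a)}{m\Lambda}\Big)\Big)-1\Big],\qquad j\in\cC.
\]
For all large $n$, uniformly in $W$, we have $s_j(0)=0$, and $Y_j:=ma\,p_j(a)$ satisfies
\[
|Y_j+\log Y_j-\log a-H_j(a)|\leq C\log n,\qquad e^{6n}\leq a\leq R.
\]
\end{Lem}

\section{Invariant distribution}\label{sec:inv}

Let $G$ be the invariant measure. For a process with a core we normalize $G$ to give the core mass one, so that a high state $h$ has mass $\nu_h$. Write $\av{f}_\cJ$ for the integral of $f$ over $[0,R]\times\cJ$, and omit the index if $\cJ=I$. Thus
\[
L(m)=m\av{a}/\av{z}.
\]
Stationarity, applied to the function $a\mathbf 1_\cJ$, gives
\be\label{eq:balance}
\av{s}_\cJ=\sum_{i\in\cJ,\,k\notin\cJ}\big(\lambda_{ik}\av{a}_i-\lambda_{ki}\av{a}_k\big).
\ee
In particular, $m\av{a}=\av{z}-\av{c}\leq\av{z}$.

\subsection{Proof of Theorem \ref{thm:L}}\label{ssec:L}

\emph{Part \eqref{L-bound}.} By Lemma \ref{lem:bounds}(i), $\av z=m\av a+\av c>\max\{m,g\}\av a$. This is the claim.

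\emph{Part \eqref{L-lip}.} Take two sets of parameters at distance $h$ within a compact family, and mark the second by a tilde. Choose $R'$ larger than all values of $R$ in the family. By Lemma \ref{lem:bounds}, $p$ and $\tilde p$ are uniformly bounded above and away from zero on $[0,R']$. Suppose that $M:=\max_{I\times[0,R']}(\tilde p-p)$ is positive and attained at $(i,a)$. We show that $M\leq Ch$.

If $\tilde s_i(a)\leq s_i(a)$, then $c_i(a)-\tilde c_i(a)\leq Ch$, and the bound follows. If $\tilde s_i(a)>s_i(a)$, we claim that $\tilde E_i(a)\leq E_i(a)$. When $\tilde s_i(a)\geq0\geq s_i(a)$, (H2) gives $\tilde E_i(a)\leq0\leq E_i(a)$; note that $\tilde s_i(a)=0$ forces $s_i(a)<0$ and so $a>0$. Otherwise the two savings are non-zero and have the same sign. Maximality then gives $\tilde s_i(\tilde p_i-p_i)'\leq0$ at $a$, also if $a$ is an endpoint. Therefore
\[
\tilde E_i-E_i=\tilde s_i(\tilde p_i-p_i)'+(\tilde s_i-s_i)p_i'\leq0,
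\]
which proves the claim. It follows that
\[
\tilde\theta M\leq\tilde\theta(\tilde p-p)_i-(\tilde\sL(\tilde p-p))_i\leq\tilde E_i-E_i+Ch\leq Ch.
\]
Exchanging the two economies, we get $|\tilde s-s|\leq Ch$ on $I\times[0,R']$.

Now couple the two income chains. Let them move independently while they differ, and jump together at the largest possible rates while they agree. They separate at rate at most $Ch$ and meet again in mean time at most $C$. So they differ for a long-run fraction of time at most $Ch$. By \eqref{eq:contract},
\[
\frac{\dd}{\dd t}|a_t-\tilde a_t|\leq-m|a_t-\tilde a_t|+Ch+C\,\mathbf 1\{\text{the chains differ at }t\}
\]
for almost every $t$. Averaging over time shows that mean wealth differs by at most $Ch$. The same holds for mean income, and the claim follows.\hfill$\Box$

\subsection{Flows through the core}

\begin{Lem}\label{lem:flows}
Consider a process with a core, and assume that $s_j(0)=0$ for $j\in\cC$. Then $s_j(a)\leq-ma$ on $\cC$, and the following hold.
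\begin{enumerate}[(i)]
\item Conditionally on a high state $h$, wealth has the law of $\Phi^h_{\xi/\lambda_h}(b)$. Here $\Phi^h$ is the flow of $s_h$, the variable $\xi$ is standard exponential, and $b$ is independent of $\xi$ and distributed as wealth in the core. In particular,
\be\label{eq:near-target}
|\av a_h-\nu_ha_h|\leq\nu_h\frac{\lambda_h}{m}\big(a_h+\av a_\cC\big).
\ee
\item For all $\beta,M>0$,
\[
\beta m\av{a^\beta}_\cC\leq\sum_h\lambda_h\av{a^\beta}_h,\qquad \av{|s|\mathbf 1_{a<M}}_\cC\leq\sum_h\lambda_h\av{\min\{a,M\}}_h.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The bound on $s_j$ follows from \eqref{eq:contract}. Spells in $h$ begin at rate $\mu_h$ from every point of the core and end at rate $\lambda_h$. Decomposing by the time since the last entry gives
\[
\av f_h=\mu_h\,\E\int_0^\infty e^{-\lambda_ht}f(\Phi^h_t(b))\,\dd t,
\]
which is the stated law. By \eqref{eq:contract}, $|\Phi_t^h(b)-a_h|\leq e^{-mt}|b-a_h|$, and \eqref{eq:near-target} follows.

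Spells in the core with initial wealth in $\dd b$ begin at rate $\sum_h\lambda_hG(\dd b,h)$. During such a spell wealth decreases and $a_t\leq be^{-mt}$. The time integrals of $a_t^\beta$ and of $|s|\mathbf 1_{a_t<M}$ over the spell are thus at most $b^\beta/(\beta m)$ and $\min\{b,M\}$, respectively. This proves (ii).
\end{proof}

\subsection{Persistent states}\label{ssec:persistent}

In this subsection and the next, we consider sequences of economies indexed by $n\to\infty$. Their core is the fast cycle with a fixed small $\eps$, and
\be\label{eq:seq}
\rho\to\rho_\infty\geq0,\qquad \mu(1+\log\bar z)\to0,\qquad \av z\ \text{is bounded}.
\ee
The rate $m$ does not depend on $n$ and stays in a fixed compact subset of $(0,\infty)$. As $T(R)\leq C(1+\log\bar z)$, Lemmas \ref{lem:fast} and \ref{lem:flows} apply for large $n$. The symbol $o(\cdot)$ refers to $n\to\infty$. We write $O(\eps^\beta)$ for a quantity bounded by $C\eps^\beta$ for all $n\geq n(\eps)$, with $C$ independent of $\eps$.

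A high state $h$ is \emph{persistent with threshold} $m_h>0$ if
\[
z_h\to\infty\qquad\text{and}\qquad\lambda_h=\theta_hz_h^{-\gamma},\qquad\text{where }\theta_h:=\rho_\infty+m_h.
\]
Define
\[
F(x):=\im\int_0^xe^{-\sigma t}\,\dd t=\int_0^xe^{-3t/2}\sin(\sqrt3\,t/2)\,\dd t.
\]
Then $F(\infty)=1/(2\sqrt3)$, and at $x_k:=2\pi k/\sqrt3$ we have
\be\label{eq:F}
F(x_k)=F(\infty)\big(1-(-1)^ke^{-\sqrt3\pi k}\big).
\ee

\begin{Lem}\label{lem:persistent}
Let $h$ be persistent with threshold $m_h>m$, and let $T_h:=\theta^{-1}\log(\theta_h/\theta)$. Then
\[
a_h=X(T_h)-\eps^{5/2}F(T_h/\eps)+O(\eps^3),\qquad \av a_h=\nu_h(a_h+o(1)).
\]
\end{Lem}

\begin{proof}
Relation \eqref{eq:target} reads
\[
p_0(a_h)\leq\frac{\theta+\lambda_h}{\theta_h}\Big(1-\frac{ma_h}{z_h}\Big)^{-\gamma}.
\]
Since $s_0(0)=0$ and $z_0=1$, we have $p_0(0)=1$. So $a_h>0$ for large $n$, and equality holds. Then $p_0(a_h)\geq\theta/\theta_h$, and $a_h$ is bounded by Lemma \ref{lem:bounds}(i). The second claim now follows from \eqref{eq:near-target}.

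We also obtain $p_0(a_h)=e^{-\theta T_h}+o(1)$. Let $T:=T(a_h)$. We have $|\varphi_0'|\leq1$ and $D(T)\geq gT$, so $\varphi_0/D$ is bounded. Taking logarithms in Lemma \ref{lem:fast} gives
\[
T-T_h=-\eps^{3/2}\frac{\varphi_0(T)}{D(T)}+O(\eps^3)\,U(T)=O(\eps^{3/2}).
\]
As $T$ is bounded, so is $D(T)U(T)$. Taylor's formula yields
\[
a_h=X(T_h)+D(T)(T-T_h)+O(\eps^3)=X(T_h)-\eps^{3/2}\varphi_0(T_h)+O(\eps^3).
\]
Finally, $|\varphi_0(T_h)-\eps F(T_h/\eps)|\leq\int_0^\infty(e^{mt}-1)e^{-3t/(2\eps)}\,\dd t\leq C\eps^2$.
\end{proof}

Just below its threshold, a persistent state can cancel the curvature of another contribution to the Laffer curve. What remains is the oscillation of $F$.

\begin{Lem}[Cancellation]\label{lem:cancel}
Let $\Psi$ be smooth near $m_*>0$, with $\Psi'(m_*)=0<\Psi''(m_*)$. Let $\sfP$ be persistent with threshold $m_*$, and put
\[
\theta_*:=\rho_\infty+m_*,\qquad k_*:=\gamma\theta_*^3\,\Psi''(m_*)/m_*,\qquad m^{(k)}:=m_*-\theta_*^2\,\eps x_k.
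\]
For each fixed $k\geq1$, at $m=m^{(k)}$,
\[
k_*m\,a_\sfP-\Psi(m)=e_\eps+(-1)^kd_k\,\eps^{5/2}+O(\eps^3),
\]
where $e_\eps:=-\Psi(m_*)-k_*m_*F(\infty)\eps^{5/2}$ and $d_k:=k_*m_*F(\infty)e^{-\sqrt3\pi k}>0$.
\end{Lem}

\begin{proof}
Here $T_\sfP=\eps x_k+O(\eps^2)$. Since $X(T)=gT^2/2+O(T^3)$, Lemma \ref{lem:persistent} gives
\[
m\,a_\sfP=\frac{m_*}{2\gamma\theta_*^3}(m-m_*)^2-m_*\eps^{5/2}F(x_k)+O(\eps^3).
\]
After multiplication by $k_*$, the first term equals the quadratic Taylor term of $\Psi$. Now use \eqref{eq:F}.
\end{proof}

\subsection{A peak close to the revenue bound}

Let $\gamma\neq1$ and $\ell:=\min\{\gamma,1\}$. We construct a high state $\sfB$ whose contribution to revenue, per unit of its income, is close to $\ell$ and has a non-degenerate peak. For a standard exponential variable $\xi$ and $x>0$, let
\[
\Gamma(x):=\big(\E(x+\xi)^{-\gamma}\big)^{-1/\gamma},\qquad k_\gamma:=\E[\Gamma(\xi)-\xi].
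\]
Since $x<\Gamma(x)\leq x+1$, we have $0<k_\gamma\leq1$. Put
\be\label{eq:Psi}
\begin{aligned}
\Psi(m)&:=\big((\gamma-1)\,m\,e^{1/m}\big)^{1/\gamma},&\quad\lambda_\sfB&:=n^\gamma e^{(1-\gamma)n}&&\text{if }\gamma>1,\\
\Psi(m)&:=\gamma\,(m+1/m),&\lambda_\sfB&:=nk_\gamma(1-\gamma)/\gamma&&\text{if }\gamma<1.
\end{aligned}
\ee
In both cases $\Psi'(1)=0<\Psi''(1)$. Let $k_*:=\gamma\Psi''(1)$, fix $q>0$, and let $W=W_n$ stay in a compact subset of $(0,\infty)$. The five-state economy consists of the fast cycle and two high states $\sfB$ and $\sfP$, with
\be\label{eq:five}
\rho=\frac1n,\qquad z_\sfB=e^n,\quad\nu_\sfB=We^{-n},\qquad z_\sfP=qn,\quad\lambda_\sfP=z_\sfP^{-\gamma},\quad\nu_\sfP=\frac{k_*W}n.
\ee
The rate $\mu_\sfB$ is exponentially small, and $\mu_\sfP\le Cn^{-1-\gamma}$. So \eqref{eq:seq} holds with $\rho_\infty=0$, and $\sfP$ is persistent with threshold one.

\begin{Lem}\label{lem:background}
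In the economy \eqref{eq:five}, for $m\in[1/2,1)$,
\[
m\av a_{\cC\cup\{\sfB\}}=W\Big(\ell-\frac{\Psi(m)+O(\eps^3)}n\Big).
\]
\end{Lem}

\begin{proof}
Note that $\av a\leq\av z/m$ is bounded, that $\mu=o(1/n)$, and that $\lambda_\sfP\av a_\sfP=o(1/n)$ by Lemma \ref{lem:persistent}.

\emph{Case $\gamma>1$.} Here $\lambda_\sfB$ is exponentially small. Let $y:=1-ma_\sfB/z_\sfB\in(0,1]$. Lemma \ref{lem:flows} gives
\[
\av a_\cC=o(1/n),\qquad m\av a_\sfB=W(1-y)+o(1/n).
\]
It remains to show that $ny=\Psi(m)+O(\eps^3)$.

Consider any sequence $a\leq R=z_\sfB/m$ with $a/R\to1$, and let $T=T(a)$. Since $g\to m/\gamma<m$, \eqref{eq:X} gives $e^{mT}/z_\sfB\to\gamma-1$. Hence $\rho T\to1/m$ and $\varphi_0(T)/D(T)\to0$. By Lemma \ref{lem:fast},
\be\label{eq:large-a}
z_\sfB\,p_0(a)=\frac{e^{-1/m}}{\gamma-1}+O(\eps^3).
\ee
Relation \eqref{eq:target} reads $z_\sfB\,p_0(a_\sfB)\leq(\theta+\lambda_\sfB)(ny)^{-\gamma}$. As $p_0(a_\sfB)\geq p_0(R)$, \eqref{eq:large-a} shows that $ny$ is bounded. So $a_\sfB/R\to1$, and equality holds in \eqref{eq:target}. Applying \eqref{eq:large-a} at $a_\sfB$ gives the claim.

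\emph{Case $\gamma<1$.} Here $\kappa\to\kappa_\infty:=m(1-\gamma)/\gamma>0$. Write $s=z-ga-(c-\kappa a)$. Then \eqref{eq:balance} with $\cJ=\cC\cup\{\sfB\}$ gives
\be\label{eq:excess}
g\av a_{\cC\cup\{\sfB\}}=W-\av{c-\kappa a}_\sfB-\av{c-z-\kappa a}_\cC+o(1/n).
\ee

\emph{Step 1. The core term.} Apply Lemma \ref{lem:bounds}(ii) to $\cC$, and let $\tilde c:=(\tilde f^z)^{-1/\gamma}\geq1$. We have $m/(g+\mu/\gamma)<\gamma$, so \eqref{eq:X} gives $\tilde c\leq(\kappa+\mu/\gamma)a+C\tilde c^{\,\gamma}$. Hence $\tilde c\leq C(1+a)$, and
\be\label{eq:core-c}
\kappa a\leq c_j(a)\leq(\kappa+\mu/\gamma)a+C(1+a^\gamma),\qquad j\in\cC.
\ee
Let $M:=\mu_\sfB^{-1/2}$, which is exponentially large. For $a\geq M$, \eqref{eq:core-c} gives $|c_j-z_j-\kappa a|\leq C(\mu+M^{\gamma-1})a$. For $a<M$, we use $|c_j-z_j-\kappa a|=|s_j+ga|\leq C|s_j|$ and Lemma \ref{lem:flows}(ii). Altogether,
\[
|\av{c-z-\kappa a}_\cC|\leq C\big(\mu+M^{\gamma-1}+\mu_\sfB M+\lambda_\sfP\av a_\sfP\big)=o(1/n).
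\]

\emph{Step 2. Consumption in state $\sfB$.} Let $J:=z_\sfB/\lambda_\sfB$, so that $J\to\infty$ and $R/J\to\infty$. By \eqref{eq:core-c} and Lemma \ref{lem:brief},
\be\label{eq:B-c}
c_\sfB(a)\leq C(J+a),\qquad z_\sfB-C(J+a)\leq s_\sfB(a)\leq z_\sfB,\qquad a\le R.
\ee
Let $P_n(x):=J^\gamma p_\sfB(Jx)$. Lemma \ref{lem:bounds}(i) gives $0<P_n(x)\leq(\kappa x)^{-\gamma}$. By (H2), \eqref{eq:core-c} and \eqref{eq:B-c},
\[
(1+o(1))P_n'(x)=(1+o(1))P_n(x)-(\kappa_\infty x)^{-\gamma}+o(1)
\]
locally uniformly on $(0,\infty)$. The equation $P'=P-(\kappa_\infty x)^{-\gamma}$ has exactly one solution that is bounded at infinity, namely $(\kappa_\infty\Gamma)^{-\gamma}$. By the Arzel\`a--Ascoli theorem, $c_\sfB(Jx)/J\to\kappa_\infty\Gamma(x)$ locally uniformly on $(0,\infty)$.

\emph{Step 3. Aggregation.} Represent wealth in state $\sfB$ as $a=\Phi^\sfB_{\xi/\lambda_\sfB}(b)$, by Lemma \ref{lem:flows}(i). Then \eqref{eq:B-c} gives
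\[
\xi-C\xi(1+b/J+\xi)/\lambda_\sfB\leq a/J\leq b/J+\xi.
\]
Since $\E b=\av a_\cC$ is bounded, $a/J\to\xi$ in $L^1$. The variables $c_\sfB(a)/J$ are uniformly integrable by \eqref{eq:B-c}. Step 2 therefore gives
\[
\av{c-\kappa a}_\sfB=\nu_\sfB J(\kappa_\infty k_\gamma+o(1))=W\,\frac{m+o(1)}n.
\]
Insert this in \eqref{eq:excess} and multiply by $m/g=\gamma(1-1/(mn))+o(1/n)$.
\end{proof}

\subsection{Logarithmic utility}

\begin{Lem}\label{lem:log}
Let $\gamma=1$, fix $m\in(0,1]$, and put $\Lambda':=\Lambda-4n$. In the economy \eqref{eq:slow}, as $n\to\infty$ and uniformly in $W\in(0,\Lambda]$,
\[
m\av a=\frac{W\Lambda'}{1+\Lambda'}\Big[1+\frac n{\Lambda^2}\Big(e^{-3/(2m)}\sin\frac{\sqrt3}{2m}+O\Big(\frac{\log n}n\Big)\Big)\Big].
\]
\end{Lem}

\begin{proof}
\emph{Step 1. Moments.} Lemma \ref{lem:slow} gives $Y_0\geq1$, and so $c_0(a)\leq a$, for $e^{6n}\leq a\le R$. By monotonicity, $c_0(a)\leq J+a$ on $[0,R]$. Lemma \ref{lem:brief} then gives $c_\sfB(a)\leq3(J+a)$.

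We have $\av a\leq\av z/m\leq C\Lambda$, and hence $\av{a^2}_\cC\leq CR\Lambda\leq J^2$. In Lemma \ref{lem:flows}(i), wealth in state $\sfB$ is at most $b+J\xi$. Thus $\av{(a/J)^\beta}_\sfB\leq C\nu_\sfB$ for $\beta\in\{\frac12,1,2\}$, and Lemma \ref{lem:flows}(ii) gives $\av{(a/J)^\beta}_\cC\leq C\mu$. Note that $\mu J=W$, that $\nu_\sfB J=W/\Lambda^2$, and that $x(1+|\log x|)\leq C(\sqrt x+x^2)$. Therefore
\be\label{eq:moments}
\av{a+c}_\sfB\leq CW/\Lambda^2,\qquad\av{a(1+|\log(a/J)|)}_\cC\leq CW.
\ee
For $j=1,2$, \eqref{eq:balance} and $s_j\leq-ma$ give $m\av a_j\leq\av a_{j-1}/\Lambda$. Hence
\be\label{eq:state0}
\av a_{\{1,2\}}\leq CW/\Lambda.
\ee

\emph{Step 2. Consumption in the core.} In the core, $|s|=(c-z)+ma$, and both terms are non-negative. By Lemma \ref{lem:flows}(ii), the region $a<J/\Lambda^2$ contributes at most $W/\Lambda^2$ to each of $\av{c-z}_\cC$ and $m\av a_\cC$.

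For $J/\Lambda^2\leq a\leq R$ we have $\log a=\Lambda+O(n)$. So $H_j=n(h_j-1)+o(1)$, where $h_j:=\im(\omega^je^{-\sigma/m})$. Lemma \ref{lem:slow} gives first $Y_j=\Lambda+O(n)$, then $\log Y_j=3n+o(1)$, and finally
\[
Y_j=\Lambda'+nh_j+\log(a/J)+O(\log n).
\]
Since $c_j=ma/Y_j$ and $z_j\leq a/\Lambda^2$ in this region,
\[
c_j-z_j=ma\Big[\frac1{\Lambda'}-\frac{nh_j}{\Lambda^2}+O\Big(\frac{\log n+|\log(a/J)|}{\Lambda^2}\Big)\Big].
\]
We integrate this and use \eqref{eq:moments} and \eqref{eq:state0}:
\[
\av{c-z}_\cC=m\av a\Big(\frac1{\Lambda'}-\frac{nh_0}{\Lambda^2}\Big)+O\Big(\frac{W\log n}{\Lambda^2}\Big).
\]
Substitute this in $m\av a=W-\av c_\sfB-\av{c-z}_\cC$ and solve for $m\av a$. As $h_0=e^{-3/(2m)}\sin(\sqrt3/(2m))$, the claim follows.
\end{proof}

\section{General equilibrium}\label{sec:eq}

We say that $L$ \emph{alternates $N$ times around $\eta$} if $L-\eta$ is non-zero with alternating signs at $N+1$ ordered points of $(0,\infty)$. By continuity, \eqref{eq:hug} then has at least $N$ solutions between these points.

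\begin{Lem}\label{lem:reduce}
Suppose that $L$ alternates $N$ times around $\eta$ for some process with $d_0$ states and some $\rho>0$.
\begin{enumerate}[(i)]
\item For every $d\geq d_0$, the same holds, at the same points, for a non-empty open set of processes with $d$ states.
\item For every other discount rate, some process with $d_0$ states has a Laffer curve that alternates $N$ times around $\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Openness follows from Theorem \ref{thm:L}\eqref{L-lip}. To add a state, replace a state $i$ by two copies with the same income and the same rates to the other states. Split each incoming rate equally between the copies, and let them exchange at rate one. Assigning $p_i$ to both copies gives functions that satisfy (H1) and (H2), and the wealth process is unchanged. The argument in Subsection \ref{ssec:L} thus applies to this chain. It shows that a small change of the income of one copy, which makes all incomes distinct, preserves the finitely many strict inequalities. This proves (i).

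Multiplying $\rho$, $m$ and all transition rates by $t>0$ is a change of the time unit. It divides wealth by $t$ and leaves $m\av a/\av z$ unchanged. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The inequality $(1-\gamma)|\tau|<\gamma$ is equivalent to $\eta<\ell=\min\{\gamma,1\}$. Both \eqref{eq:hug} and \eqref{eq:aiy} require $L(m)\geq\eta$. So part \eqref{main-none} follows from Theorem \ref{thm:L}\eqref{L-bound}. Now let $\eta<\ell$. By Lemma \ref{lem:reduce}, it suffices to find one economy, with any discount rate, in which $L$ alternates $N$ times around $\eta$. It must have five states if $\gamma\neq1$ and four if $\gamma=1$.

\emph{Case $\gamma\neq1$.} Choose $q>0$ with $\eta(1+qk_*)<\ell$, and consider the economy \eqref{eq:five}. Its total income is
\[
\av z=\av z_\cC+W(1+qk_*).
\]
Here $\av z_\cC\in[\frac12,\frac32]$ is continuous in $W$ and does not depend on $m$. Let $e_\eps$ and $m^{(k)}$ be as in Lemma \ref{lem:cancel}, with $m_*=1$ and $\Psi$ from \eqref{eq:Psi}. For large $n$, the intermediate value theorem gives $W=W_n$, in a fixed compact subset of $(0,\infty)$, such that
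\[
W(\ell+e_\eps/n)=\eta\av z.
\]
By Lemmas \ref{lem:persistent} and \ref{lem:background},
\[
m\av a=W\ell+\frac Wn\big(k_*m\,a_\sfP-\Psi(m)+O(\eps^3)\big).
\]
Lemma \ref{lem:cancel} now gives
\[
L(m^{(k)})-\eta=\frac W{n\av z}\Big((-1)^kd_k\,\eps^{5/2}+O(\eps^3)\Big),\qquad k=1,\ldots,N+1.
\]
First fix $\eps$ so small that the leading term dominates for each of these $k$. Then take $n$ large. The curve $L$ alternates $N$ times around $\eta$.

\emph{Case $\gamma=1$.} In the economy \eqref{eq:slow}, $\av z=\av z_\cC+W$, where $\av z_\cC\in[1,e^{2n}]$ is continuous in $W$. Since $\eta<1$, for large $n$ there is $W\in(0,\Lambda]$ with $W\Lambda'/(1+\Lambda')=\eta\av z$. By Lemma \ref{lem:log}, for each $m\in(0,1]$,
\[
\frac{\Lambda^2}{\eta\,n}\big(L(m)-\eta\big)\longrightarrow e^{-3/(2m)}\sin\frac{\sqrt3}{2m}.
\]
The limit has sign $(-1)^k$ at $m=\sqrt3/((2k+1)\pi)$. Taking $k=0,\ldots,N$ and $n$ large completes the proof.\hfill$\Box$

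\subsection{Proofs of Theorem \ref{thm:small} and Corollary \ref{cor:aiyagari}}

Keep $\rho>0$ fixed. For $m_1>0$, define
\be\label{eq:b}
b(m;m_1):=m\,X\Big(\frac1{\rho+m}\log\frac{\rho+m_1}{\rho+m}\Big)\quad\text{for }0\leq m\leq m_1,\qquad b(m;m_1):=0\quad\text{for }m>m_1.
\ee

\begin{proof}[Proof of Theorem \ref{thm:small}]
The function $X(T)/T^2$ is analytic in $(T,m)$ and equals $g/2$ at $T=0$. So $b(m;m_1)=m(m_1-m)^2Q(m,m_1)$ for $m\leq m_1$, where $Q$ is analytic near the origin and $Q(0,0)>0$. As $m_1\downarrow0$, the function $y\mapsto m_1^{-3}b(m_1y;m_1)$ therefore converges in $C^2[0,1]$ to $Q(0,0)\,y(1-y)^2$. This limit has a non-degenerate maximum at $y=1/3$. Fix $m_1<\bar m$ so small that $\Psi:=-b(\cdot\,;m_1)$ satisfies $\Psi'(m_*)=0<\Psi''(m_*)$ at some $m_*\in(0,m_1)$.

Attach two persistent states to the fast cycle. State $\sfB$ has threshold $m_1$, income $2n$ and mass $\nu_\sfB=1/n$. State $\sfP$ has threshold $m_*$, income $n$ and mass $\nu_\sfP=k_*/n$, with $k_*$ from Lemma \ref{lem:cancel}. Then \eqref{eq:seq} holds. Lemmas \ref{lem:flows}(ii) and \ref{lem:persistent} give
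\[
nm\av a=ma_\sfB+k_*m\,a_\sfP+o(1).
\]
At $m=m^{(k)}=m_*+O(\eps)$, the time $T_\sfB$ is bounded away from zero. So Lemma \ref{lem:persistent} gives $ma_\sfB=-\Psi(m)-m_*F(\infty)\eps^{5/2}+O(\eps^3)$. With $e_\eps':=e_\eps-m_*F(\infty)\eps^{5/2}$, Lemma \ref{lem:cancel} yields
\[
n\av z\,L(m^{(k)})=e_\eps'+(-1)^kd_k\,\eps^{5/2}+O(\eps^3),\qquad k=1,\ldots,N+1.
\]
We have $e'_\eps\to b(m_*;m_1)>0$ as $\eps\to0$. For small $\eps$ and then large $n$, the curve $L$ thus alternates $N$ times in $(0,\bar m)$ around $\eta:=e_\eps'/(n\av z)>0$. This level tends to zero as $n\to\infty$, and so does $\tau=-\eta/(1-\eta)$. Lemma \ref{lem:reduce}(i) covers $d>5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aiyagari}]
In each construction, $L$ alternates around $\eta$ at finitely many points. At these points the right side of \eqref{eq:aiy} tends to $\eta$ as $\delta\to\infty$. If the points lie in $(0,\delta)$, it also tends to $\eta$ as $\alpha\downarrow0$. In either case the strict inequalities persist, and the intermediate value theorem gives $N$ solutions of \eqref{eq:aiy}.
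\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

The function $L$ is continuous on $[0,\infty)$ and vanishes at zero and for large $m$. So for each $\eta_0>0$, the set $\{L\geq\eta_0\}$ lies in a compact interval of $(0,\infty)$. On this interval $L$ is Lipschitz by Theorem \ref{thm:L}\eqref{L-lip}. Banach's indicatrix theorem \cite{banach} states that the total variation of a continuous function on a compact interval equals the integral, over all levels, of the number of preimages. Hence $L^{-1}(\eta)$ is finite for almost every $\eta>0$.

A function has at most countably many strict local extrema. If $L^{-1}(\eta)$ is finite and contains none of them, then $L-\eta$ changes sign at each of its zeros. Since $L-\eta$ is negative near $0$ and near $\infty$, the number of zeros is even. Finally, $\tau\mapsto\eta$ is a diffeomorphism, so null sets correspond to null sets.\hfill$\Box$

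\subsection{Proof of Proposition \ref{prop:few}}

Let the core be a single state with income one. For $h=1,\ldots,d-1$, attach a high state with $z_h=hn$, $\lambda_h=(\rho+m_h)z_h^{-\gamma}$ and $\nu_h=\beta_h/n$, where $m_h,\beta_h>0$ are chosen below. By Lemma \ref{lem:bounds}, $p_0(0)=1$ and $p_0\to f^1$ locally uniformly as $n\to\infty$. As in Lemma \ref{lem:persistent}, \eqref{eq:target} shows that $a_h$ is bounded and that $p_0(a_h)\to\min\{1,\theta/(\rho+m_h)\}$. By Lemma \ref{lem:flows}, for each $m>0$,
\[
n\av z\,L(m)\longrightarrow S(m):=\sum_{h=1}^{d-1}\beta_h\,b(m;m_h).
\]
The function $b(\cdot\,;m_h)$ of \eqref{eq:b} is continuous, and it is positive exactly on $(0,m_h)$.

We choose the parameters as in \cite[Section 4.5]{hofer}, starting from any $m_1>0$. Given $m_h$, pick $\beta_h$ with $\beta_hb(m_h/2;m_h)>1$. Then pick $m_{h+1}\in(0,m_h/2)$ so small that $\sum_{k\leq h}\beta_kb(m_{h+1};m_k)<1$. Now $S<1$ at $m_1,\ldots,m_d$ and $S>1$ at $m_1/2,\ldots,m_{d-1}/2$. For large $n$, the curve $L$ therefore alternates $2d-2$ times around $1/(n\av z)$.\hfill$\Box$

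\appendix

\section{Proof of Lemma \ref{lem:fast}}\label{app:fast}

All constants depend only on $\gamma$ and the ranges of $\rho$ and $m$, and $\eps$ is small. Primes denote derivatives in $T$.

\emph{Step 1. The borrowing constraint.} By Lemma \ref{lem:bounds}(i) and $1-\eps^{3/2}\leq\lbz\leq1$,
\be\label{eq:apriori}
p_i(X(T))\leq\lbz^{-\gamma}e^{-\theta T}\leq2e^{-\theta T},\qquad i\in I.
\ee
Also $p_j(0)\geq z_j^{-\gamma}$ by (H1). For $j\in\cC$, this gives $(\sL p)_j(0)\leq C(\eps^{-1}+\mu)\eps^{3/2}<\theta p_j(0)$, that is, $E_j(0)>0$. If $s_j(0)$ were positive, (H2) would give $E_j(0)\leq0$. So $s_j(0)=0$.

\emph{Step 2. The barriers.} For a constant $M\geq1$ to be chosen, put
\[
\psi:=M\eps^3\Big(\frac{Te^{mT}}{T+\eps}+D\Big)+2\mu TD,\qquad y_j:=\frac{-\theta\eps^{3/2}\varphi_j\pm\psi}{D},\qquad f_j(X(T)):=e^{-\theta T}(1+y_j(T)).
\]
In the high states, let $f_h=2e^{-\theta T}$ for the upper sign and $f_h=0$ for the lower sign.

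By \eqref{eq:D}, $D/T=g\int_0^1e^{T(m(1-v)+gv)}\,\dd v$. So $T/D\leq1/g$, and the logarithmic derivative of $T/D$ is bounded. Moreover $D\geq(g/m)(e^{mT}-1)$, so $Te^{mT}/D\leq(1+mT)/g$. Together with $\mu(1+T)\leq\eps^3$, this gives
\be\label{eq:psi-bound}
0\leq\psi/D\leq CM\eps^3U,\qquad|(\psi/D)'|\leq CM\eps^3U^2.
\ee
Next, $\varphi_j/T=\im(\omega^j\int_0^1e^{kTv}\,\dd v)$, where $k:=m-\sigma/\eps$ satisfies $\operatorname{Re}k\leq-1/\eps$ and $|k|\leq C/\eps$. Hence $|\varphi_j/T|\leq C\eps/(T+\eps)$ and $|(\varphi_j/T)'|\leq C\eps/(T+\eps)^2$. It follows that $|\varphi_j/D|\leq C\eps U$ and $|(\varphi_j/D)'|\leq C\eps U^2$.

Assume $M\eps^{1/2}\leq1$. Since $\eps U\leq2$, we obtain, with $C$ independent of $M$,
\be\label{eq:y-bound}
|y_j|\leq C\eps^{5/2}U\leq C\eps^{3/2},\qquad|y_j'|\leq C\eps^{5/2}U^2\leq C\eps^{1/2}.
\ee
In particular, $f_j$ is positive, bounded and decreasing.

\emph{Step 3. The residual.} We have $\hat s_j=-(D+\chi_j)$, where
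\[
\chi_j:=e^{gT}\big((1+y_j)^{-1/\gamma}-1\big)-\eps^{3/2}\zeta_j,\qquad|\chi_j|\leq C\eps^{3/2}e^{gT}.
\]
Using $\dd/\dd a=D^{-1}\,\dd/\dd T$, we compute
\[
De^{\theta T}\cE_j[f]=Dy_j'-\frac D\eps(y_{j+1}-y_j)-\theta\chi_j-(\theta y_j-y_j')\chi_j+\mu D\,(1+y_j-e^{\theta T}f_h).
\]
The last term is at most $2\mu D$ in absolute value. By \eqref{eq:y-bound},
\[
\big|{-\theta\chi_j}-(\theta y_j-y_j')\chi_j-ge^{gT}y_j-\theta\eps^{3/2}\zeta_j\big|\leq C\eps^4U^2e^{gT}.
\]
By \eqref{eq:D}, $Dy_j'+ge^{gT}y_j=(Dy_j)'-mDy_j$. Since $\omega-1=-\sigma$, we also have
\[
\varphi_j'=m\varphi_j+(\varphi_{j+1}-\varphi_j)/\eps+\zeta_j.
\]
The terms of order $\eps^{3/2}$ therefore cancel, and
\[
\big|De^{\theta T}\cE_j[f]\mp(\psi'-m\psi)\big|\leq C_1\eps^4U^2e^{gT}+2\mu D,
\]
with $C_1$ independent of $M$. On the other hand,
\[
\psi'-m\psi=M\eps^3\Big(\frac{\eps e^{mT}}{(T+\eps)^2}+ge^{gT}\Big)+2\mu(D+gTe^{gT})\geq\frac M{C_2}\,\eps^4U^2e^{gT}+2\mu D.
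\]
For the inequality, use the first term in the large bracket when $T\leq1$, and the second when $T\geq1$. Choose $M:=\max\{1,C_1C_2\}$, and then $\eps_0\leq M^{-2}$. This gives $\pm\cE_j[f]\geq0$ on $(0,R]$.

\emph{Step 4. Conclusion.} For the upper sign,
\[
f_j(0+)=1-\gamma\eps^{3/2}\zeta_j+\psi'(0)/g\geq1-\gamma\eps^{3/2}\zeta_j+\eps^2/g\geq z_j^{-\gamma},
\]
because $z_j^{-\gamma}\leq1-\gamma\eps^{3/2}\zeta_j+C\eps^3$. By \eqref{eq:apriori} and Lemma \ref{lem:comp} with $\cJ=\cC$, the function $p_j$ lies between the two barriers. The estimate now follows from \eqref{eq:psi-bound}.\hfill$\Box$

\section{Proof of Lemma \ref{lem:slow}}\label{app:slow}

Constants may depend on $m$, and $n$ is large. The core incomes lie in $[1,e^{2n}]$.

\emph{Step 1. Preliminaries.} Lemma \ref{lem:bounds}(i) gives $p_i\leq1$. So for $j\in\cC$,
\[
(\sL p)_j(0)\leq\Lambda^{-1}+\mu<me^{-2n}\leq\theta p_j(0).
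\]
As in Appendix \ref{app:fast}, this implies $s_j(0)=0$. Since $g=\theta\geq m$, we have $X(T)\leq Te^{\theta T}$. Lemma \ref{lem:bounds}(i) then gives $a\,p_\sfB(a)\leq T(R)\leq C\Lambda$ on $[0,R]$.

Write $\partial:=a\,\dd/\dd a$, and put
\[
x:=\log(1+a),\qquad S:=\partial x=\frac a{1+a},\qquad V(x):=1-(1+x)^{-1/2}.
\]
On $[0,R]$ we have $x\leq2\Lambda$. The functions $H_j$ satisfy
\be\label{eq:H}
-2n\leq H_j\leq0,\qquad m\,\partial H_j=S\,\frac{H_{j+1}-H_j}\Lambda,\qquad|H_j+\log z_j|\leq\frac{Cnx}\Lambda.
\ee
Let $\Omega:\mathbb{R}\to(0,\infty)$ be the inverse of $y\mapsto y+\log y$. It is increasing and $1$-Lipschitz, and $\Omega(v)\leq e^v$. We use the barriers $f_j:=y_j/(ma)$ with $y_j:=\Omega(v_j^\pm)$, where
\[
v_j^+:=6+\log(1+ae^{H_j})+V(x),\qquad v_j^-:=\log a+H_j-V(x)-2\log n.
\]
Let $f_\sfB=p_\sfB$ for the upper sign and $f_\sfB=0$ for the lower sign. The limit $f_j(0+)$ is infinite for the upper sign and finite for the lower sign. The function $f_j$ is decreasing if $\partial y_j\leq y_j$, which we check in each region below. Since $(1+1/y_j)\,\partial y_j=\partial v_j^\pm$,
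\be\label{eq:res}
ma\,\cE_j[f]=(\rho+\mu)y_j+m(\partial v_j^\pm-1)+\frac{z_j}a(y_j-\partial y_j)-\frac{y_{j+1}-y_j}\Lambda-\mu maf_\sfB.
\ee

\emph{Step 2. Both barriers for $x\geq6n$.} Here $ae^{H_j}\geq e^{x/2}$, $z_j/a\leq e^{-x/2}$, $x/2\leq y_j\leq2x$, and $|\partial y_j|\leq2\leq y_j$. Since $|y_{j+1}-y_j|\leq2n$, we have $\log(y_{j+1}/y_j)=O(n/x)$. Hence
\[
y_{j+1}-y_j=H_{j+1}-H_j+O(n/x).
\]
By \eqref{eq:H}, $m(\partial v_j^\pm-1)=(H_{j+1}-H_j)/\Lambda\pm mV'(x)+O(e^{-x/2})$. So \eqref{eq:res} equals
\[
\pm\frac m2(1+x)^{-3/2}+O\Big(\rho x+xe^{-x/2}+\frac n{\Lambda x}+\mu\Lambda\Big).
\]
The error is $o(x^{-3/2})$, uniformly for $6n\leq x\leq2\Lambda$. Thus $\pm\cE_j[f]>0$.

\emph{Step 3. The upper barrier for $x\leq6n$.} Here $y_j\geq\Omega(6)>4$ and $0\le\partial v_j^+\leq2$, so $y_j-\partial y_j\geq2$. By \eqref{eq:H}, $e^{-H_j}\leq\frac32z_j$ and
\[
\partial v_j^+-1\geq-\frac{3z_j}{2a}-\frac{Cn}\Lambda+SV'(x).
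\]
As $m\leq1$, $z_j\ge1$ and $|y_{j+1}-y_j|\leq2n$, the right side of \eqref{eq:res} is at least
\[
\frac1{2a}+mSV'(x)-\frac{Cn}\Lambda.
\]
This is positive: for $a\leq1$ the first term is at least $1/2$, and for $a\geq1$ the second is at least $n^{-3/2}/C$.

\emph{Step 4. The lower barrier for $x\leq6n$.} Here $n^{-3/2}/C\leq V'(x)\leq1/2$, so \eqref{eq:H} gives
\[
-S\leq\partial v_j^--1\leq-SV'(x)/2.
\]
Also $y_j\leq e^{v_j^-}\leq2n^{-2}a/z_j\leq a$ and $y_j\leq6n$. Hence $y_j\leq12nS$ and $y_j/(1+y_j)\leq S$. It follows that
\[
0\leq y_j-\partial y_j=y_j\,\frac{y_j+1-\partial v_j^-}{1+y_j}\leq2Sy_j\leq4n^{-2}S\,\frac a{z_j}.
\]
The right side of \eqref{eq:res} is therefore at most
\[
S\Big(12n(\rho+\mu+\Lambda^{-1})+4n^{-2}-\frac m2V'(x)\Big)<0.
\]

\emph{Step 5. Conclusion.} Lemma \ref{lem:comp} with $\cJ=\cC$ gives $v_j^-\leq Y_j+\log Y_j\leq v_j^+$ on $(0,R]$. For $a\geq e^{6n}$, both bounds differ from $\log a+H_j$ by at most $C\log n$.\hfill$\Box$

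\end{document}
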